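# A martingale construction of the conjugate prior for variable-order, reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacallado proved that a reinforced random walk on words is a mixture of variable-order, reversible Markov chains, and that its mixing measure is a conjugate prior. We give a short proof of this theorem. Up to a bounded factor, the likelihood ratio of two walks with different initial weights is a monomial in the current transition probabilities, and the convergence of this martingale produces the prior. The argument needs neither de Finetti's theorem nor a preliminary proof of recurrence.

## 1. Introduction

Reinforcement is a convenient way to specify a prior whose density is hard to write down. Pólya's urn specifies the Beta distribution, and the edge-reinforced random walk specifies the prior of Diaconis and Rolles [5] on reversible Markov chains. Bacallado [1] introduced a walk that does the same for reversible chains with memory of fixed or variable length. His main theorem says that this walk is a mixture of irreducible, reversible chains with prescribed histories, and that the mixing measure is unique ([1], Proposition 4.5, equation (7) and Proposition 4.6).

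The proof in [1] has four stages. Partial exchangeability is obtained by inserting extra factors into the probability of a path and matching them case by case. Recurrence is derived from de Finetti's theorem for an induced two-state process and Lévy's Borel–Cantelli lemma. The theorem of Diaconis and Freedman [4] then supplies the mixture, and a further limit argument locates its support. The shortest later treatment we know is that of Bacallado, Sabot and Tarrès [2], in the setting of the ∗-edge-reinforced random walk. It keeps this outline, appealing to Rubin's construction and to [4].

Here the last three stages are replaced by one family of martingales, and the case analysis by one symmetry. Section 2 exhibits the symmetry. Section 3 uses it to compute the law of the walk and the martingales. The theorem is proved in Section 4, and conjugacy in Section 5. We rely only on martingale convergence, the ergodic theorem for finite Markov chains, and the relation $\Gamma(s+t)\sim s^t\,\Gamma(s)$ as $s\to\infty$.

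Fix a finite alphabet $\mathcal X$ and an order $r\ge1$. Words may be empty. We write $u^*$ for the reversal of $u$, and $J_x(u)$ for the number of occurrences of $u$ in $x$; the empty word occurs $|x|+1$ times. Note that

$$
\sum_{a\in\mathcal X}J_x(ua)=J_x(u)-\mathbf 1\{x\text{ ends in }u\}.\tag{1}
$$

A *state* is a word of length $r$. A word $x$ of length $r+n$ is a *path* of $n$ steps, from the state formed by its first $r$ letters to the state formed by its last $r$ letters. It is a *cycle* if these states coincide. If a path $y$ starts where $x$ ends, $\overline{xy}$ is the path that follows $x$ and then $y$.

Let $\mathcal T$ be the set of transition matrices of order $r$, written as functions $T:\mathcal X^{r+1}\to[0,1]$ with $\sum_aT(va)=1$ for each state $v$. For a path $x$ and any nonnegative function $T$ on $\mathcal X^{r+1}$, put

$$
P^T(x)=\prod_{u\in\mathcal X^{r+1}}T(u)^{J_x(u)}.
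$$

**Definition 1.1.** Let $T\in\mathcal T$ be irreducible, with stationary distribution $\pi$ on the states. For a path $x$ from $v$, let $P^T_\pi(x)=\pi(v)P^T(x)$. We call $T$ *reversible* if $P_\pi^T(x)=P_\pi^T(x^*)$ for all paths $x$.

We will recognize a chain from its cycles. The following proof is the classical one for Kolmogorov's criterion [8, Section 1.5].

**Proposition 1.2.** *Two irreducible matrices in $\mathcal T$ that give the same probability to every cycle are equal. If $T$ is irreducible and $P^T(\gamma)=P^T(\gamma^*)$ for every cycle $\gamma$, then $T$ is reversible.*

*Proof.* Let $x$ be a path from $v$ to $z$, and let $y$ range over the $m$-step paths from $z$ to $v$. With $p_m$ denoting the $m$-step transition probabilities,

$$
\sum_yP^T(\overline{xy})=P^T(x)\,p_m(z,v),\qquad
\sum_yP^T\bigl((\overline{xy})^*\bigr)=P^T(x^*)\,p_m(v^*,z^*).
$$

The Cesàro limits in $m$ are $P_\pi^T(x)$ and $P_\pi^T(x^*)$. Both claims follow, the first because $T(va)=P^T_\pi(va)/P^T_\pi(v)$. ∎

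## 2. A symmetric representation of variable-order chains

**Definition 2.1.** A *set of histories* is a set $\mathscr H$ of words that contains all words of length at least $r$ and is closed under reversal and under adding a letter at either end. A matrix $T$ *has histories* $\mathscr H$ if $T(va)=T(v'a)$ whenever the states $v$ and $v'$ end in a common history.

These are the closure properties under which the walk is analyzed in [1]; see Proposition 4.2 and the proof of Proposition 4.5 there. Including the words of length at least $r$ puts no constraint on $T$. When there are no other histories, we obtain the general chain of order $r$.

For a path $x$, let $f(x)$ be its shortest suffix in $\mathscr H$, and call such words *contexts*. The suffixes of $x$ that are histories are exactly those at least as long as $f(x)$. So for a context $h$, we have $f(x)=h$ if and only if $x$ ends in $h$.

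Let $\mathrm Au$ and $\Omega u$ be the words obtained from $u$ by deleting its last and its first letter, respectively. Let $\chi$ be the indicator of $\mathscr H$, and define

$$
d(u)=\chi(u)-\chi(\Omega u),\qquad e(u)=d(\mathrm Au),\qquad \varepsilon(u)=e(u)-d(u),
$$

where a term that deletes more letters than $u$ has is read as $0$. Then $d$ is the indicator of the contexts $h$, and $e$ is the indicator of their one-letter extensions $ha$. Neither needs to be invariant under reversal. However, reversal exchanges $\mathrm A$ and $\Omega$ and preserves $\chi$, so

$$
\varepsilon(u)=\chi(\mathrm Au)+\chi(\Omega u)-\chi(u)-\chi(\Omega\mathrm Au)=\varepsilon(u^*).\tag{2}
$$

Let $\mathcal W$ be the set of words of length at most $r+1$. For $\theta:\mathcal W\to\mathbb R$, put $\theta^*(u)=\theta(u^*)$. We call $\theta$ *symmetric* if $\theta=\theta^*$, and *stationary* if

$$
\theta(u)=\sum_a\theta(ua)=\sum_a\theta(au)\qquad\text{for }|u|\le r.
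$$

For positive $T$, write $T^\theta=\prod_{u\in\mathcal X^{r+1}}T(u)^{\theta(u)}$. If $\gamma$ is a cycle at $v$, then $\theta_\gamma=J_\gamma-J_v$ is nonnegative, and it is stationary by (1) and its mirror image. It satisfies $T^{\theta_\gamma}=P^T(\gamma)$ and $\theta_{\gamma^*}=\theta_\gamma^*$.

The next formula is akin to the factorization of a decomposable model over cliques and separators [3].

**Proposition 2.2.** *Let $k:\mathcal W\to(0,\infty)$ be symmetric, and set $T_k(va)=k(f(v)a)/k(f(v))$. For every stationary $\theta$,*

$$
T_k^{\theta}=\prod_{u\in\mathcal W}k(u)^{\varepsilon(u)\theta(u)}=T_k^{\theta^*}.\tag{3}
$$

*Proof.* The states with context $h$ are those that end in $h$. By stationarity, the ratio $k(ha)/k(h)$ therefore has total exponent $\theta(ha)$ in $T_k^\theta$. Since $\sum_a\theta(ha)=\theta(h)$, the first equality follows. The second follows from (2) on replacing $u$ by $u^*$. ∎

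## 3. From the reinforced random walk to a martingale

Fix a set of histories $\mathscr H$, a state $v_0$ and a palindrome $\beta$ that begins with $v_0$. An *initial weight* is a stationary, symmetric function $w$ with $w>J_\beta$ on $\mathcal X^{r+1}$. For a path $x$ from $v_0$, define the symmetric function

$$
W_x=w-J_\beta+J_x+J_{x^*}\qquad\text{on }\mathcal W.
$$

Both $\beta$ and $x^*$ end in $v_0^*$, so (1) gives

$$
\sum_aW_x(ua)=W_x(u)-\mathbf 1\{x\text{ ends in }u\}\qquad\text{for }|u|\le r.\tag{4}
$$

Hence $W_x$ is positive on all of $\mathcal W$. Moreover, by (4) and symmetry, deleting a letter at either end of a word cannot decrease its weight.

**Definition 3.1** (Bacallado). The *variable-order reinforced random walk* starts from the path $X_0=v_0$. Given $X_n=x$, it moves to $X_{n+1}=xa$ with probability

$$
\frac{W_x(f(x)a)}{W_x(f(x))-1}.\tag{5}
$$

We denote its law by $H_w$, and write $H_w(x)$ for the probability that it begins with the path $x$.

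**Remark 3.2.** This is Definition 4.3 of [1], where the walk is recorded through the last state of $X_n$. We have divided all weights by the reinforcement constant $c$, which does not change the law. The numerator of (5) is the weight $w'$ of [1], and by (4) the denominator is $w''$.

A closed form for $H_w$ in terms of transition counts is provided in the supplement to [1]. The one below is modeled on the Gamma formula of [2, Proposition 1]. Thanks to (2), it can be checked one step at a time. For $s>0$, let

$$
g_u(s)=
\begin{cases}
\Gamma(s)^{\varepsilon(u)/2}, & u\ne u^*,\\[4pt]
2^{\varepsilon(u)s/2}\;\Gamma\!\left(\tfrac s2\right)^{e(u)}\Gamma\!\left(\tfrac{s+1}2\right)^{-d(u)}, & u=u^*,
\end{cases}
$$

and put

$$
G_w(x)=\bigl(W_x(f(x))-1\bigr)\prod_{u\in\mathcal W}g_u\bigl(W_x(u)\bigr)>0.
$$

**Proposition 3.3.** *For every path $x$ from $v_0$, $H_w(x)=G_w(x)/G_w(v_0)$.*

*Proof.* Append a letter $a$ to $x$. The only weights that change are those of the suffixes $u\in\mathcal W$ of $xa$, one of each length, and of their reversals. Take such a suffix and let $s=W_x(u)$.

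If $u\neq u^*$, the weights of $u$ and $u^*$ both become $s+1$. By (2), their joint contribution to the product over $\mathcal W$ is multiplied by $s^{\varepsilon(u)}$. If $u=u^*$, its weight becomes $s+2$, and its contribution is multiplied by $s^{e(u)}(s+1)^{-d(u)}$. Either way, the multiplier is

$$
W_x(u)^{e(u)}\,\bigl(W_{xa}(u)-1\bigr)^{-d(u)}.
$$

The only suffix of $xa$ with $e=1$ is $f(x)a$, and the only one with $d=1$ is $f(xa)$. So the whole product is multiplied by $W_x(f(x)a)/(W_{xa}(f(xa))-1)$, and $G_w(xa)/G_w(x)$ equals (5). ∎

We now compare two walks with different initial weights. For the edge-reinforced random walk, Ding and Anantharam [6] make such comparisons starting from the known mixing measure. We use the comparison to construct the measure. For Pólya's urn, the martingales below are the familiar ratios of Gamma functions that give the moments of the Beta limit.

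Write $W_n=W_{X_n}$ and $T_n=T_{W_n}$, so that

$$
T_n(va)=\frac{W_n(f(v)a)}{W_n(f(v))}\in(0,1].
$$

**Proposition 3.4.** *Let $\theta$ be stationary, and suppose that $\tilde w=w+\theta+\theta^*$ is an initial weight. Then $M_n=G_{\tilde w}(X_n)/G_w(X_n)$ is a positive martingale under $H_w$, and*

$$
M_n=R_n\,T_n^{\theta},\tag{6}
$$

*where $R_n$ lies between two positive, nonrandom constants. Moreover, $R_n\to1$ on any trajectory along which $W_n(ha)\to\infty$ for all contexts $h$ and letters $a$.*

*Proof.* By Proposition 3.3, $M_n/M_0$ is the likelihood ratio $H_{\tilde w}(X_n)/H_w(X_n)$. Both laws charge the same finite paths, so it is a martingale.

Replacing $w$ by $\tilde w$ adds $t=\theta+\theta^*$ to $W_n$. By (3), $T_n^\theta=\prod_uW_n(u)^{\varepsilon(u)t(u)/2}$. Therefore, with $h=f(X_n)$,

$$
R_n=\frac{W_n(h)+t(h)-1}{W_n(h)-1}\;\prod_{u\in\mathcal W}\frac{g_u\bigl(W_n(u)+t(u)\bigr)}{g_u\bigl(W_n(u)\bigr)\,W_n(u)^{\varepsilon(u)t(u)/2}}.
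$$

Each factor is positive and depends on a single weight $W_n(u)$, which lies in $W_0(u)+\{0,1,2,\dots\}$. By the asymptotics of $\Gamma$, the factor tends to $1$ as that weight tends to infinity. Its possible values are thus bounded away from $0$ and $\infty$. Finally, if $u$ is neither a context nor a one-letter extension of one, then $d(u)=e(u)=0$ and its factor is identically $1$. ∎

## 4. The mixing measure

For a mixture of recurrent chains, the predictive probabilities converge to the random transition matrix [7, Theorem 1]. We go in the opposite direction, proving convergence first and deducing the mixture. A negative exponent in (6) keeps $T_n$ away from zero, and the exponents $\theta_\gamma$ identify its limit.

**Theorem 4.1.** *Under $H_w$, the sequence $T_n$ converges almost surely to a matrix in $\mathcal T$ that is irreducible, reversible and has histories $\mathscr H$. The law $\psi$ of this limit is the unique probability measure on $\mathcal T$ such that*

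$$
H_w(x)=\int_{\mathcal T}P^T(x)\,d\psi(T)\qquad\text{for every path }x\text{ from }v_0.\tag{7}
$$

*Proof. Step 1: a lower bound.* Take $\theta=-\delta w$, with $\delta>0$ so small that $\tilde w=(1-2\delta)w$ is an initial weight. The positive martingale

$$
M_n=R_n\prod_{u\in\mathcal X^{r+1}}T_n(u)^{-\delta w(u)}
$$

converges, so almost surely $\sup_nM_n<\infty$. Every factor of the product is at least $1$, and $R_n$ is bounded away from zero. Hence

$$
\kappa=\inf_{n,u}T_n(u)>0\qquad\text{almost surely.}
$$

For any state $v$, the word $f(v)a$ is a history, so $f(va)$ is a suffix of it. This gives

$$
W_n(f(va))\ge W_n(f(v)a)\ge\kappa\,W_n(f(v)).
$$

By the pigeonhole principle, some state has $W_n(f(v))\ge W_n(v)\ge n|\mathcal X|^{-r}$, and every state can be reached from it in $r$ steps. Thus $W_n(ha)\ge\kappa^{r+1}n|\mathcal X|^{-r}$ for all contexts $h$ and letters $a$. Consequently, almost surely, $R_n\to1$ in (6) for every choice of $\theta$, and $\sum_aT_n(va)\to1$ by (4).

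*Step 2: the limit.* Take $\theta=\theta_\gamma$ for a cycle $\gamma$. Now $M_n=R_nP^{T_n}(\gamma)$ is a uniformly bounded martingale. So $P^{T_n}(\gamma)$ converges almost surely, and its limit has mean $M_0$. As there are countably many cycles, the convergence holds for all of them at once.

By Step 1, every limit point $T$ of $(T_n)$ lies in $\mathcal T$ and is positive, hence irreducible. It has histories $\mathscr H$, because $T_n(va)$ depends on $v$ only through $f(v)$. By (3), it satisfies

$$
P^T(\gamma)=\lim_nP^{T_n}(\gamma)=\lim_nP^{T_n}(\gamma^*)=P^T(\gamma^*).
$$

Proposition 1.2 shows that there is only one limit point, and that it is reversible. So the bounded sequence $T_n$ converges, and the law $\psi$ of its limit satisfies

$$
\int P^T(\gamma)\,d\psi(T)=M_0=\frac{G_{w+\theta_\gamma+\theta_\gamma^*}(v_0)}{G_w(v_0)}.\tag{8}
$$

*Step 3: the mixture.* If $\gamma$ is a cycle at $v_0$, then $W_{v_0}+\theta_\gamma+\theta_\gamma^*=W_\gamma$ and $f(\gamma)=f(v_0)$. The numerator in (8) is then $G_w(\gamma)$, so (7) holds for $\gamma$ by Proposition 3.3.

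Now let $x$ be any path from $v_0$, and let $\gamma$ range over the cycles obtained by continuing $x$ until its next visit to $v_0$. These describe disjoint events, and a finite irreducible chain returns to $v_0$ almost surely. Hence

$$
H_w(x)\ge\sum_\gamma H_w(\gamma)=\int\sum_\gamma P^T(\gamma)\,d\psi(T)=\int P^T(x)\,d\psi(T).
$$

Both sides sum to $1$ over the paths from $v_0$ of a given length, so equality holds for each $x$.

*Step 4: uniqueness.* By (7), the walk visits every state infinitely often, almost surely. If $\psi'$ also satisfies (7), then for $\psi'$-almost every $T$ the chain started at $v_0$ does so too. Such a chain is irreducible, and its empirical transition frequencies converge to $T$. Thus $\psi'$ is the law under $H_w$ of the limit of those frequencies, and so is $\psi$. ∎

**Remark 4.2.** Partial exchangeability and recurrence, which are the inputs to the proof in [1], are immediate from (7). The integrand depends only on the transition counts of $x$, and a chain with positive $T$ takes every step infinitely often. This recovers Propositions 3.5, 3.7 and 4.5 of [1].

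## 5. Bayesian analysis

We now display the parameters of the prior by writing $\psi=\psi_{w,\beta,v_0}$. The set $\mathscr H$ stays fixed. The next result gives the conjugacy statement of [1, Proposition 5.2], with the updated parameters made explicit.

**Proposition 5.1.** *Give $T$ the prior $\psi_{w,\beta,v_0}$, and suppose that the chain started at $v_0$ follows a path $x$ to the state $v$. The posterior is $\psi_{\hat w,\hat\beta,v}$, where*

$$
\hat\beta=vv^*,\qquad \hat w=W_x+J_{\hat\beta}-J_v-J_{v^*}.
$$

*In particular, this family of priors is closed under sampling.*

*Proof.* The function $\hat w$ is symmetric. By (1) and (4), $\sum_a\hat w(ua)=\hat w(u)$ for $|u|\le r$, so it is stationary. On $\mathcal X^{r+1}$ we have $\hat w-J_{\hat\beta}=W_x>0$. For any path $y$ from $v$,

$$
\hat w-J_{\hat\beta}+J_y+J_{y^*}=W_{\overline{xy}}.
$$

So the walk with parameters $\hat w,\hat\beta,v$ is the continuation of the original walk after $x$. By (7), it gives $y$ the probability

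$$
\frac{H_w(\overline{xy})}{H_w(x)}=\int P^T(y)\,\frac{P^T(x)\,d\psi_{w,\beta,v_0}(T)}{H_w(x)}.
$$

The measure on the right is the posterior, and the uniqueness in Theorem 4.1 identifies it. ∎

Two computational facts were obtained along the way. First, $T_n$ is an approximate sample from the prior, since it converges almost surely to an exact one. Second, (8) gives the prior mean of the probability of any cycle, whether or not the cycle passes through $v_0$. Proposition 5.4 of [1] computes this mean when all starting weights exceed $3c$; no such condition is needed in (8).

## 6. Conclusions

Bacallado's theorem follows from the symmetry (2) and the martingales (6). The symmetry treats fixed and variable orders together, and it accounts for both the closed form of the law and the reversibility of the limit. The martingales give the existence of the limit, its irreducibility and the mixture formula. The argument does not produce a density for the prior. For the ∗-edge-reinforced random walk, that finer result is proved in [2], by means of a different martingale built from the density itself.

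## Appendix

The standing assumption of [1], which we have followed, makes $w$ strictly positive. Proposition 3.7 there is nevertheless phrased so as to allow zero weights, and we record the changes needed to cover them.

Let $w$ be a positive multiple of the stationary law of an irreducible, reversible chain of order $r$. Require $w(u)>J_\beta(u)$ only for those $u\in\mathcal X^{r+1}$ that occur in $\beta$. Then $w$ can vanish only on words of length $r+1$. By (4), the weights $W_x$ are positive wherever $w$ is, and the denominator of (5) is positive. Let

$$
F=\{u\in\mathcal X^{r+1}:\ w(u)=0,\ e(u)=1\}.
$$

**Proposition A.1.** *Theorem 4.1 holds for such $w$, and the limit matrix vanishes exactly on $F$.*

*Proof.* On $\mathcal X^{r+1}$ we have $d=0$ and $e=\varepsilon$, so $F$ is closed under reversal by (2). A step $va\in F$ has $f(v)=v$, and its weight remains zero until some step in $F$ is taken. Hence none is ever taken. A step $va\notin F$ has $w(f(v)a)>0$. The paths of positive probability are therefore exactly those that avoid $F$.

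Restrict Proposition 3.3 to these paths, and Propositions 2.2 and 3.4 to exponents $\theta$ that vanish on $F$. Omit $F$ from the product $T^\theta$. Omit all words with $w(u)=0$ from the products over $\mathcal W$: those in $F$ are never reinforced, and the others have $d=e=0$. The proofs are then unchanged for the exponents we use, namely $-\delta w$ and $\theta_\gamma$ with $\gamma$ avoiding $F$, because the corresponding $\tilde w$ has the same set $F$.

Step 1 now bounds $T_n(u)$ below whenever $w(u)>0$. If $va\notin F$, then $w(f(v)a)>0$, so some state $v'$ with the same context has $w(v'a)>0$. Since $T_n(va)=T_n(v'a)$, the bound holds everywhere outside $F$. Any state can be reached from any other in at most $|\mathcal X|^r$ steps outside $F$, which gives $W_n(ha)\to\infty$ for all $ha\notin F$.

The limit points of $T_n$ thus vanish exactly on $F$ and are irreducible. A cycle that meets $F$ has probability zero under every $T_n$, as does its reversal, and the walk never follows it. Steps 2–4 apply as written. ∎
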